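\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Elementary proofs of degree bounds for matrix semi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R(n,m)$ be the ring of semi-invariants of $m$ complex $n\times n$ matrices. Makam proved that $R(n,m)$ needs a generator of degree at least $n^2$ when $m\geq n^2$. We prove this theorem in under a page, by differentiating the invariance condition once and using no representation theory. We also reprove his upper bound for $R(3,m)$, with $285$ in place of $309$, without the null cone or the Cohen--Macaulay property.
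\end{abstract}

\maketitle

\section{Introduction}
All vector spaces and algebras below are over $\C$.

\subsection{The ring $R(n,m)$}
The group $G=\SL_n\times\SL_n$ acts on the space $\Mat_{n,n}$ of $n\times n$ matrices by $(A,B)\cdot X=AXB^{-1}$, and hence on tuples $(X_1,\dots,X_m)$. Put
$$R(n,m)=\C[\Mat_{n,n}^m]^G.$$
The action preserves the degree in each $X_p$, so the multihomogeneous components of an invariant are invariants. We write $R_+$ for the ideal of invariants with constant term $0$.

\begin{definition}
$\beta(R(n,m))$ is the least $N$ for which $R(n,m)$ is generated in degrees $\leq N$. Equivalently, it is the largest degree of a homogeneous invariant that is not in $R_+^2$.
\end{definition}

\subsection{Degree bounds}
The following results are the closest to ours.

\begin{itemize}
\setlength\itemsep{6pt}
\item \textbf{Small cases:} Domokos found generators of $R(2,m)$ in \cite{Dom00a} and of $R(3,3)$ in \cite{Dom00b}. Their degrees are at most $4$ and $9$ respectively.

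\item \textbf{Lower bounds:} Ivanyos, Qiao and Subrahmanyam gave a lower bound of order $n^{3/2}$ for large $m$ in \cite{IQS}. Makam raised it to $n^2$ in \cite{Mak}. He decomposes $R(n,m)$ into Schur modules for $\GL_m$, evaluates the Kronecker coefficients that count the exterior powers, and controls products by the Littlewood--Richardson rule.

\item \textbf{Upper bounds:} The bound $\beta(R(3,m))\leq 309$ is also from \cite{Mak}. Derksen and Makam later proved $\beta(R(n,m))\leq n^6$ in \cite{DM}. Both proofs first find equations for the null cone. They then rely on the Hochster--Roberts theorem, results of Knop on the degree of the Hilbert series, and Weyl's reduction to $m=n^2$.
\end{itemize}

\subsection{Organisation and Results}
Our main purpose is to give a short proof of Makam's theorem. This is done in Section~\ref{lower}.

\begin{theorem}[\cite{Mak}]\label{main}
For all $n\geq 1$ and $m\geq n^2$, we have $\beta(R(n,m))\geq n^2$.
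\end{theorem}

The invariant that witnesses the bound is Makam's, and so is the idea of exploiting its antisymmetry. Our contribution is to replace all of the representation theory by one computation with rank one matrices. The proof cites no results.

Section~\ref{upper} is independent of Section~\ref{lower}. It treats the other degree bound of \cite{Mak}, in a slightly stronger form.

\begin{proposition}\label{three}
For all $m$, we have $\beta(R(3,m))\leq 285$.
\end{proposition}

This proof uses textbook facts on tensor powers, which we state in Section~\ref{facts}. It needs no algebraic geometry or commutative algebra.

\section{Lower bounds for $\beta(R(n,m))$}\label{lower}

\begin{lemma}\label{alt}
If $F(X_1,\dots,X_d)$ is a nonzero alternating multilinear invariant and $d\geq 1$, then $d=n^2$.
\end{lemma}

\begin{proof}
For any matrix $C$, the matrix $e^{tC}$ is $e^{t\tr(C)/n}$ times an element of $\SL_n$. Therefore $F(e^{tC}X_1,\dots,e^{tC}X_d)=e^{td\tr(C)/n}F(X_1,\dots,X_d)$. Differentiating at $t=0$ gives
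\begin{equation}\label{diff}
\sum_{q=1}^d F(X_1,\dots,CX_q,\dots,X_d)=\frac dn\,\tr(C)\,F(X_1,\dots,X_d).
\end{equation}
Rank one matrices span $\Mat_{n,n}$, so there are columns $v_q$ and rows $w_q$ with
$$c:=F(v_1w_1,\dots,v_dw_d)\neq 0.$$
Let $e_1,\dots,e_n$ be the standard columns. In \eqref{diff}, take $C=v_1e_i^T$, $X_1=e_iw_1$, and $X_q=v_qw_q$ for $q\geq 2$. Then
$$CX_1=v_1w_1,\qquad CX_q=(e_i^Tv_q)\,v_1w_q\quad(q\geq 2),\qquad \tr(C)=e_i^Tv_1.$$
Sum over $i$, moving the scalars into the first argument and using $\sum_i(e_i^Tv)e_i=v$. The terms with $q=1$ add up to $nc$, and the right hand sides add up to $dc/n$. Displaying only the first and the $q$th arguments, we obtain
\begin{equation}\label{left}
\sum_{q=2}^d F(v_qw_1,\dots,v_1w_q,\dots)=\Big(\frac dn-n\Big)c.
\end{equation}
The same computation with multiplication on the right exchanges the $w$'s instead:
\begin{equation}\label{right}
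\sum_{q=2}^d F(v_1w_q,\dots,v_qw_1,\dots)=\Big(\frac dn-n\Big)c.
\end{equation}
Since $F$ is alternating, the left hand sides of \eqref{left} and \eqref{right} are negatives of each other. Hence $d/n=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f(X_1,\dots,X_{n^2})$ be the determinant of the $n^2\times n^2$ matrix whose $p$th column lists the entries of $X_p$. It is nonzero, multilinear and alternating. It lies in $R(n,m)$, because $X\mapsto AXB^{-1}$ has determinant $(\det A)^n(\det B)^{-n}=1$.

If $\beta(R(n,m))<n^2$, then $f$ is a sum of products $gh$ of multihomogeneous invariants of positive degree. Keep only the products that have the multidegree of $f$. In each of them, $g$ is multilinear in $d$ of the matrices $X_1,\dots,X_{n^2}$, where $0<d<n^2$, and $h$ is multilinear in the others.

The signed sum over the permutations of these $d$ matrices turns $g$ into an alternating invariant, which is $0$ by Lemma~\ref{alt}. So it kills $gh$. Summing over cosets, we see that the signed sum over all permutations of $X_1,\dots,X_{n^2}$ kills every $gh$. But it sends $f$ to $(n^2)!\,f\neq 0$, a contradiction.
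\end{proof}

\begin{remark}
The statement of Lemma~\ref{alt} is known. It is the vanishing of Kronecker coefficients used in \cite{Mak}, and it also follows from the skew Cauchy formula (see \cite{Howe}). Identity \eqref{left} is a direct derivation of the Jucys--Murphy eigenvalue \cite{Juc,Mur} for a rectangular partition. The cancellation between \eqref{left} and \eqref{right} is modelled on the relation between the two Casimir operators on $\bigwedge(\C^n\otimes\C^n)$.
\end{remark}

\section{Upper bounds for $\beta(R(3,m))$}\label{upper}

From now on $n=3$. We will rewrite any invariant of large degree in terms of traces and just $15$ products of matrices. If there are no traces, then one of the products is long, and the Cayley--Hamilton theorem extracts an invariant factor from it.

This last step is Procesi's method for conjugation invariants \cite{Pro}. Carrying such methods over to $R(n,m)$ was proposed in \cite{IQS}. There, multilinear invariants are encoded by bipartite graphs, and in degree $>n^2$ they are reduced to graphs that are disconnected or have a multiple edge. Lemma~\ref{reduce} below is a reduction of this kind that can be iterated. Jucys--Murphy elements were recently applied, in a different way, to degree bounds for conjugation invariants in \cite{Goel}.

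\subsection{Classical facts}\label{facts}
We write $S_\lambda$ for the Schur functor of a partition $\lambda$, and $\Sym_b$ for the symmetric group. Besides complete reducibility and polarization, we use the following.

\begin{enumerate}
\setlength\itemsep{4pt}
\item[(A)] \textbf{Schur--Weyl duality} \cite{Weyl}. We have $U^{\otimes b}=\bigoplus_\lambda S_\lambda(U)\otimes T_\lambda$, where $\lambda\vdash b$ has at most $\dim U$ rows and $T_\lambda$ is the corresponding irreducible $\Sym_b$-module. The $S_\lambda(U)$ are irreducible for $\SL(U)$. Two Schur modules are isomorphic for $\SL(U)$ exactly when their partitions differ by a multiple of $(1^{\dim U})$.

\item[(B)] \textbf{Jucys--Murphy eigenvalues} \cite{Juc,Mur}. The element $\sum_{q<b}(q\ b)$ is diagonalizable on $T_\lambda$. Its eigenvalues are exactly the numbers $\lambda_i-i$ with $\lambda_i>\lambda_{i+1}$.

\item[(C)] \textbf{First fundamental theorem} \cite{Weyl}. The multilinear $\SL_3$-invariants of $a$ covectors and $a+3h$ vectors, $h\geq0$, are spanned by products of $a$ pairings and $h$ determinants of three vectors. (Determinants of covectors are not needed, since such a determinant times a determinant of vectors is a determinant of pairings.)
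\end{enumerate}

\subsection{Cross products}
Write $M=\Mat_{3,3}=V\otimes W$, where $V$ is the space of columns and $W$ is the space of rows. The trace form identifies $M^*$ with the space of $3\times 3$ matrices $Y$ under the action $Y\mapsto BYA^{-1}$. Define a $G$-equivariant bilinear map $M\times M\to M^*$ by
$$(v\otimes w)\times(v'\otimes w')=(v\wedge v')\otimes(w\wedge w')\in{\textstyle\bigwedge^2V\otimes\bigwedge^2W}\cong M^*.$$
This \emph{cross product} is the polarization of the adjugate.

For $p<q\leq b$, let $\pi_{pq}\colon M^{\otimes b}\to M^*\otimes M^{\otimes(b-2)}$ take the cross product of the factors $p$ and $q$. Put $H_b=\bigcap_{p<q}\ker\pi_{pq}$. On $M^{\otimes b}=V^{\otimes b}\otimes W^{\otimes b}$, let $s_{pq}$ exchange the $p$th and $q$th copies of $V$, and let $t_{pq}$ do the same for $W$. Then
\begin{equation}\label{kernel}
\ker\pi_{pq}=\ker\,(1-s_{pq})(1-t_{pq}).
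\end{equation}
In particular, $H_b$ is stable under $\GL(V)\times\GL(W)$ and under permutations of the $b$ copies of $M$.

\begin{lemma}\label{five}
If $S_\mu(V)\otimes S_\nu(W)$ occurs in $H_b$, with $\mu,\nu\vdash b$, then $\min(\mu_3,\nu_3)\leq 5$.
\end{lemma}

\begin{proof}
By symmetry we may assume $0<\mu_3\leq\nu_3$. Let $N$ be the $(\mu,\nu)$-isotypic component of $M^{\otimes b}$, and let $K=N\cap H_b\neq 0$. Consider the operators
$$J_V=\sum_{q<b}s_{qb},\qquad J_W=\sum_{q<b}t_{qb},\qquad J_M=\sum_{q<b}s_{qb}t_{qb}.$$
By \eqref{kernel}, we have
\begin{equation}\label{sum}
(J_V+J_W)\psi=(b-1+J_M)\psi\qquad\text{for all }\psi\in K.
\end{equation}

By (B), $\mu_3-3$ is an eigenvalue of $J_V$ on $N$. Let $\Pi$ be the projection of $N$ onto this eigenspace along the others. It is a polynomial in $J_V$, so it acts only on the tensor factor $T_\mu$ of $N$. By Schur's lemma, the sum of its conjugates under $\Sym_b$ is a scalar, and this scalar is nonzero since $\tr\Pi>0$. As $K$ is $\Sym_b$-stable, it follows that $\Pi K\neq 0$.

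The operator $J_M$ is diagonalizable and preserves $K$. So it has an eigenvector $\psi\in K$ with $\Pi\psi\neq 0$. Since $\dim M=9$, (A) and (B) show that the eigenvalue $z$ satisfies $z\geq 1-9=-8$. Apply $\Pi$ to \eqref{sum}. Since $\Pi$ commutes with $J_V$ and $J_W$, we find that $\Pi\psi$ is an eigenvector of $J_W$ with eigenvalue
$$b-1+z-(\mu_3-3)\geq b-\mu_3-6.$$
By (B), every eigenvalue of $J_W$ on $N$ is at most $\nu_1-1\leq b-2\nu_3-1\leq b-2\mu_3-1$. Comparing the two bounds gives $\mu_3\leq 5$.
\end{proof}

\begin{definition}
For $a,h\geq 0$, let $I(a,h)$ be the space of multilinear $G$-invariant functions of $Y_1,\dots,Y_a\in M^*$ and $X_1,\dots,X_b\in M$, where $b=a+3h$.
\end{definition}

\begin{lemma}\label{reduce}
If $h\geq 6$, then every $F\in I(a,h)$ can be written as
$$F=\sum_{p<q}F_{pq}\big(Y_1,\dots,Y_a,X_p\times X_q;\ (X_r)_{r\neq p,q}\big),\qquad F_{pq}\in I(a+1,h-1).$$
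\end{lemma}

\begin{proof}
View $F$ as a $G$-map $\varphi\colon M^{\otimes b}\to M^{\otimes a}$. Suppose that $\varphi$ is nonzero on a submodule $S_\mu(V)\otimes S_\nu(W)$. By (A), each of $\mu,\nu$ is then a partition of $a$ plus $(h,h,h)$, so $\mu_3,\nu_3\geq 6$. By Lemma~\ref{five}, $\varphi$ therefore vanishes on $H_b$. Thus it factors through the image of $\bigoplus_{p<q}\pi_{pq}$. This image has a $G$-stable complement, so $\varphi=\sum_{p<q}\varphi_{pq}\pi_{pq}$ for some $G$-maps $\varphi_{pq}\colon M^*\otimes M^{\otimes(b-2)}\to M^{\otimes a}$. These maps are the $F_{pq}$.
\end{proof}

\subsection{Long products}

\begin{lemma}\label{paths}
The space $I(a,h)$ is spanned by functions $\tau\cdot D(P_1,\dots,P_{3h})$ in which every variable occurs exactly once, and
\begin{enumerate}
\item $\tau$ is a product, possibly empty, of traces $\tr(Y_{i_1}X_{p_1}\cdots Y_{i_\ell}X_{p_\ell})$ with $\ell\geq 1$;
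\item each $P_j$ is a product $X_{p_0}Y_{i_1}X_{p_1}\cdots Y_{i_\ell}X_{p_\ell}$ with $\ell\geq 0$;
\item $D\in I(0,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity, we may take $X_p=v_pw_p$ and $Y_i=w_i'v_i'$, with columns $v_p,w_i'$ and rows $w_p,v_i'$. Apply (C) to each factor of $G$. We get a spanning set of products of $a$ pairings $v_i'v_p$, $a$ pairings $w_pw_i'$, $h$ determinants of $v_p$'s and $h$ determinants of $w_p$'s.

Given such a product, draw an arrow $Y_i\to X_p$ for each factor $v_i'v_p$, and an arrow $X_p\to Y_i$ for each factor $w_pw_i'$. The arrows form disjoint cycles and $3h$ paths. The paths start at the $X_p$ with $v_p$ in a determinant, and end at the $X_q$ with $w_q$ in a determinant. The pairings along a cycle multiply to a trace. The matrix product $P_j$ along a path from $X_p$ to $X_q$ equals $v_pw_q$ times the pairings along that path. Finally, the product of the $2h$ determinants is a multilinear invariant $D$ of these $3h$ matrices $v_pw_q$.
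\end{proof}

The next lemma is a case of the Nagata--Higman theorem \cite{Hig}. For completeness we include the standard proof, which is due to Higgins (see \cite{DF}).

\begin{lemma}\label{nil}
If $x^3=0$ for all $x$ in a non-unital associative algebra $E$, then $E^7=0$.
\end{lemma}

\begin{proof}
Linearizing gives $x^2y+xyx+yx^2=0$. Consider $\sum_{i,j=0}^2x^izy^jx^{2-i}y^{2-j}$. Summing first over $i$ gives $0$, and summing first over $j$ gives $3x^2zy^2$. So $QEQ=0$, where $Q$ is the ideal generated by the squares. Any two elements of $E/Q$ anticommute, so there $xyz=-yxz=(yz)x=-xyz$. Hence $E^3\subseteq Q$, and $E^7\subseteq QEQ=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
The scalar matrices in $\SL_3$ show that nonzero homogeneous invariants have degree divisible by $3$. So we must show that invariants of degree $3k$ lie in $R_+^2$ when $k\geq 96$.

By polarization, such an invariant is a sum of elements of $I(0,k)$ evaluated at matrices from the list $X_1,\dots,X_m$. Apply Lemma~\ref{reduce} repeatedly to pass from $I(0,k)$ to $I(k-5,5)$, and then apply Lemma~\ref{paths}. This leaves a sum of invariants
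$$\tau\cdot D(P_1,\dots,P_{15}),$$
each involving $k-5$ matrices $Y_i$, which are now cross products of $X_p$'s. If $\tau$ is not the empty product, then this term is in $R_+^2$. Otherwise, since $k-5>6\cdot 15$, one of the $P_j$ contains at least seven $Y_i$'s. Say $P_1=X_{p_0}U_1\cdots U_\ell$, where $\ell\geq 7$ and each $U_r$ has the form $Y_iX_p$.

Let $\mathcal A$ be the algebra of polynomial maps $U\colon M^m\to\Mat_{3,3}$ that satisfy
$$U(AX_1B^{-1},\dots,AX_mB^{-1})=B\,U(X_1,\dots,X_m)\,B^{-1}\qquad\text{for all }(A,B)\in G.$$
Let $\mathcal A_+$ be the ideal of maps with $U(0)=0$. It contains the $U_r$. For $U\in\mathcal A_+$, the non-leading coefficients of the characteristic polynomial of $U$ lie in $R_+$, so $U^3\in R_+\mathcal A$ by the Cayley--Hamilton theorem. Lemma~\ref{nil}, applied to $\mathcal A_+/R_+\mathcal A$, gives $U_1\cdots U_\ell=\sum_jg_jU_j'$ with $g_j\in R_+$ and $U_j'\in\mathcal A$. Each $X_{p_0}U_j'$ transforms like $X_{p_0}$, and therefore
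$$D(P_1,\dots,P_{15})=\sum_jg_j\,D(X_{p_0}U_j',P_2,\dots,P_{15})$$
lies in $R_+^2$.
\end{proof}

\begin{remark}
In Lemma~\ref{nil} one has in fact $E^6=0$ (see \cite{Hig}). With this input the proof needs only $k-5>5\cdot 15$, and it gives $\beta(R(3,m))\leq 240$ for all $m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DM} H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63; arXiv:1512.03393.

\bibitem{Dom00a} M.~Domokos, \emph{Poincar\'e series of semi-invariants of $2\times 2$ matrices}, Linear Algebra Appl. \textbf{310} (2000), 183--194.

\bibitem{Dom00b} M.~Domokos, \emph{Relative invariants of $3\times 3$ matrix triples}, Linear and Multilinear Algebra \textbf{47} (2000), 175--190.

\bibitem{DF} V.~Drensky and E.~Formanek, \emph{Polynomial Identity Rings}, Birkh\"auser, 2004.

\bibitem{Goel} D.~Goel, \emph{Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq 3$}, arXiv:2611.26641.

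\bibitem{Hig} G.~Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 1--4.

\bibitem{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur Lectures (1992), Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, \emph{On generating the ring of matrix semi-invariants}, arXiv:1508.01554.

\bibitem{Juc} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{Mak} V.~Makam, \emph{Hilbert series and degree bounds for matrix (semi-)invariants}, J. Algebra \textbf{454} (2016), 14--28; arXiv:1510.08420.

\bibitem{Mur} G.~E.~Murphy, \emph{A new construction of Young's seminormal representation of the symmetric groups}, J. Algebra \textbf{69} (1981), 287--297.

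\bibitem{Pro} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
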